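# Weighted Turán densities of hypergraph cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Füredi and Kündgen solved the weighted Turán problem for complete graphs. James, Lidický and Mubayi recently began the hypergraph theory and conjectured a formula for the tetrahedron. We disprove their conjecture. We also show that the analogue of its most basic nontrivial case fails for the simplex in every uniformity $r\ge4$.

We then prove an approximate Füredi–Kündgen theorem for hypergraphs. If $r=3$ or $r$ is even, then for almost all $q$, the largest density of an integer-weighted $r$-graph whose $m$-sets all have weight at most $q$ is $\big(q-m^{\lceil r/2\rceil+o(1)}\big)/\binom mr$.

The case $r=3$ rests on a new inequality for nonnegative cubic polynomials. This inequality also determines, up to a logarithmic factor, the minimum positive discrepancy of 3-graphs of any density up to $1/2$ and average degree at least 1. Finally, it proves the cubic case of a conjecture of O'Donnell and Zhao up to a logarithmic factor. We show that their conjecture is false in every larger odd degree.

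## 1. Introduction

A *weighting* of the $r$-subsets of a set $V$ is a map $w:\binom Vr\to\mathbb Z$. For $U\subseteq V$ write $w[U]=\sum_{e\subseteq U}w(e)$.

Consider the weightings on $n$ vertices with $w[U]<t$ for every $m$-set $U$. By averaging, their largest mean weight is non-increasing in $n$. We denote its limit by $\pi_{\mathbb Z}(K_m^r,t)$, or by $\pi_{\mathbb N}(K_m^r,t)$ when the weights must be nonnegative. Adding $k$ to every weight adds $k\binom mr$ to every $w[U]$, so signed constructions give nonnegative ones at larger thresholds.

### Previous results

For graphs, following Bondy and Tuza [3], Füredi and Kündgen [4] proved for $q\ge0$ that
$$\pi_{\mathbb Z}(K_m^2,q+1)=\min\Big\{\lambda:\sum_{i=1}^{m-1}\lfloor1+\lambda i\rfloor>q\Big\}.\tag{1}$$
The same holds for $\pi_{\mathbb N}$ when $q>(m-1)\binom m2$.

James, Lidický and Mubayi [6] determined the weighted densities of the 3-graph $F_5$ and singled out the tetrahedron as the main open problem. Let $K_4^{3-}$ be the tetrahedron minus an edge, and let $\pi$ denote ordinary Turán density. They conjectured that for all $k\ge0$,
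$$\pi_{\mathbb N}(K_4^3,4k+j)=\begin{cases}k,&j=1,2,\\ k+\pi(K_4^{3-}),&j=3,\\ k+\pi(K_4^3),&j=4.\end{cases}$$
In other words, the weights $k$ and $k+1$ should suffice. They verified this for $k=0$ and for $j=1$. Using flag algebras they proved, among other bounds, $\pi_{\mathbb N}(K_4^3,7)\le1.3014595$.

### New results

**Theorem 1.** For every $k\ge1$,
$$\pi_{\mathbb N}(K_4^3,4k+3)\ge k+2\sqrt7-5>k+0.2915.$$

Baber and Talbot [1] proved that $\pi(K_4^{3-})\le0.2871$, so the conjecture is false for every $k\ge1$.

The case $j=2$ says that one spare unit of weight per simplex does not increase the density. The corresponding statement for triangles is true by (1). It fails in all uniformities above three.

**Theorem 2.** There is an absolute constant $c>0$ such that for all $r\ge4$ and $k\ge1$,
$$c\,r^{-1-5/k}\le\pi_{\mathbb N}\big(K_{r+1}^r,(r+1)k+2\big)-k\le\frac1{r+1}.$$
In particular, the difference is $\Theta(1/r)$ when $k\ge\log r$.

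For general cliques, real weights would allow mean weight exactly $q/\binom mr$. The problem is therefore to find the loss caused by integrality,
$$\Delta_r(m,q)=q-\binom mr\pi_{\mathbb Z}(K_m^r,q+1)\ge0 .$$
For graphs, (1) gives $\Delta_2(m,q)<m$.

**Theorem 3.** For every $r\ge3$ there are $c,C>0$ with the following property. Let $m\ge\max(r+1,16)$ and $q\in\mathbb Z$, and let $\delta$ be the distance from $q/\binom mr$ to the nearest integer. Then
$$c\,\delta\,m^{r/2}\le\Delta_r(m,q)\le C\,m^{\lceil r/2\rceil}\log\log m .$$
For $r=3$ we have moreover
$$\Delta_3(m,q)\ge c\,\delta\,\frac{m^2}{\log^2m}.$$
With $\pi_{\mathbb N}$ in place of $\pi_{\mathbb Z}$, the lower bounds hold for all $q\ge0$, and the upper bound holds for $q\ge C\binom mr\log\log m$.

Thus, for $r=3$ and for every even $r\ge4$, the loss is $m^{\lceil r/2\rceil+o(1)}$ for all but a vanishing proportion of the residues of $q$ modulo $\binom mr$.

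The main tool is an inequality on the discrete cube. For $P:\{\pm1\}^n\to\mathbb R$ write $P=\sum_S\widehat P(S)\prod_{i\in S}x_i$, and let $\mathbb EP=\widehat P(\emptyset)$ be its mean.

**Theorem 4.** Let $n\ge3$, and let $P:\{\pm1\}^n\to[0,\infty)$ have degree at most 3. Suppose that real numbers $(\tau_S)_{|S|=3}$ satisfy $\sum_{S\ni i}\tau_S^2\le1$ for every $i$. Then, for an absolute constant $C$,
$$\Big|\sum_{|S|=3}\tau_S\widehat P(S)\Big|\le C\log^2n\cdot\mathbb EP .$$
In particular, taking $\tau_S=\pm1/n$,
$$\sum_{|S|=3}|\widehat P(S)|\le Cn\log^2n\cdot\mathbb EP.\tag{2}$$

Hypercontractivity gives only $O(n^{3/2})\,\mathbb EP$ in (2). Section 6 applies Theorem 4 to two further problems, and Section 7 lists what remains open.

### Standard facts

We use hypercontractivity [8, Theorems 9.21 and 9.22, and Chapter 11]. If $f$ is a polynomial of degree at most $d$ in independent uniform signs, or in independent standard Gaussians, then
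$$\|f\|_p\le(p-1)^{d/2}\|f\|_2\quad(p\ge2),\qquad\qquad\|f\|_2\le e^d\|f\|_1.\tag{H}$$
We also use Sheppard's formula. If $\gamma,\gamma'$ are jointly Gaussian standard variables with correlation $\rho$, then $\mathbb E[\operatorname{sgn}\gamma\operatorname{sgn}\gamma']=\frac2\pi\arcsin\rho$.

## 2. The tetrahedron: proof of Theorem 1

Fix $0<a<1$. Split the $n$ vertices into a set $A$ of size $\lceil an\rceil$ and its complement $B$. Assign weights as follows:

- triples inside $A$ get $-1$;
- triples with exactly two vertices in $A$ get $+1$;
- triples with exactly one vertex in $A$ get $0$;
- inside $B$, repeat the construction.

All weights lie in $\{-1,0,1\}$. The weight of a 4-set $U$ that meets $A$ is as follows.

| vertices of $U$ in $A$ | 4 | 3 | 2 | 1 |
|---|---|---|---|---|
| $w[U]$ | $-4$ | $3-1=2$ | $2$ | at most $1$ |

By induction, every 4-set has weight at most 2.

Put $b=1-a$. Summing over the levels of the recursion, the mean weight tends to
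$$\frac{3a^2b-a^3}{1-b^3}=\frac{a(3-4a)}{3-3a+a^2}.$$
At $a=(4-\sqrt7)/3$ this equals $2\sqrt7-5$.

Now add $k\ge1$ to every weight. The weights become nonnegative, and every 4-set has weight at most $4k+2$. ∎

## 3. Simplices: proof of Theorem 2

The upper bound follows by averaging over $(r+1)$-sets. For the lower bound we construct, on any number of vertices, a weighting with all weights at least $-k$, all $(r+1)$-sets of weight at most 1, and mean weight at least $c\,r^{-1-5/k}$. Adding $k$ then proves the theorem.

### 3.1 Uniformity four

The idea is to let two families of positive edges share one family of negative edges.

Take classes $X_1,\dots,X_6$ and $Z_1,\dots,Z_6$, each of mass $1/6$. For every unordered pair $ij$ of distinct elements of $\{1,\dots,6\}$, take two more classes $Y_{ij}$ and $W_{ij}$, each of mass 1. The total mass is 32. Place each vertex independently in a class, with probability proportional to its mass. Write $X=\bigcup X_i$ and $Z=\bigcup Z_i$.

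Define $w_0$ by the table below, where $i\ne j$. All other 4-sets get weight 0.

| weight | types of 4-set |
|---|---|
| $+1$ | $Z_iZ_jXY_{ij}$ and $X_iX_jZW_{ij}$ |
| $-1$ | $Z_iZ_jY_{ij}Y_{ij}$ and $X_iX_jW_{ij}W_{ij}$ |
| $-1$ | $Z_iZ_iZ_jY_{ij}$ and $X_iX_iX_jW_{ij}$ |
| $-1$ | $XXZZ$ |

*Every 5-set has weight at most 1.* Positive 4-sets of the two different kinds share at most two vertices, so they cannot lie in a common 5-set.

By symmetry, consider a positive set $\{z_i,z_j,x,y\}$ of the first kind and a fifth vertex $v$. There is a second positive 4-subset only if $v$ lies in $X$, $Y_{ij}$, $Z_i$ or $Z_j$, and then there is exactly one. If $v\in X$, the set $\{z_i,z_j,x,v\}$ is negative. In the other three cases, $\{z_i,z_j,y,v\}$ is negative. So the total is at most 1.

*The mean is positive.* The expected weight of a 4-set is
$$\lambda_0=\frac{24}{32^4}\left[2\Big(\frac{15}{36}-\frac{15}{72}-\frac{30}{432}\Big)-\frac14\right]=\frac{24}{32^4}\cdot\frac1{36}>0 .$$
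Some placement of the vertices therefore has mean weight at least $\lambda_0$. This proves the case $r=4$.

### 3.2 Higher uniformity

Let $r\ge5$. We use power-sum checks, as in the Graham–Sloane construction of constant-weight codes [5]. Choose a prime $p$ with
$$\frac{16}{\lambda_0}r^{1+1/k}\le p\le\frac{32}{\lambda_0}r^{1+1/k}.$$
Besides its class, give each vertex $v$ an independent uniform label $h(v)\in\mathbb F_p$.

Given $c_1,\dots,c_5\in\mathbb F_p$, call an $(r-4)$-set $K$ a *core* if no label occurs more than $k$ times in $K$ and
$$\sum_{v\in K}h(v)^j=c_j\qquad(j=1,\dots,5).$$
The condition on repeated labels fails with probability at most $\binom r{k+1}p^{-k}\le\frac12$. We can therefore fix the $c_j$ so that a given $(r-4)$-set is a core with probability $\beta\ge\frac12p^{-5}$.

Since $p>5$, Newton's identities show that a multiset in $\mathbb F_p$ of given size at most 5 is determined by its first five power sums. Applying this to complements of cores gives:

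> (∗) All cores inside a given set of at most $r+1$ vertices have the same multiset of labels.

Call a vertex *fresh* for $K$ if its label does not occur in $K$. For an $r$-set $e$ containing a core $K$, define $w(e)$ by two rules.

1. If all four vertices of $e\setminus K$ are fresh, put $w(e)=w_0(e\setminus K)$.
2. If exactly one of them is not fresh, and its label occurs $\mu$ times in $K$, put $w(e)=-\mu$.

All other $r$-sets get weight 0. By (∗), this does not depend on the choice of $K$, and in rule 1 the core is unique. All weights are at least $-k$.

*Every $(r+1)$-set $U$ has weight at most 1.* We may assume that $U=K\cup F\cup\{z\}$, where $K$ is a core, $F$ consists of four fresh vertices, and $w_0(F)=1$.

If $z$ is fresh, then $K$ is the only core in $U$, and $w[U]=w_0[F\cup\{z\}]\le1$.

Otherwise $h(z)$ occurs $\mu\ge1$ times in $K$. Deleting from $U$ one of the $\mu+1$ vertices with this label leaves an $r$-set of weight 1. Deleting a vertex of $F$ leaves an $r$-set of weight $-\mu$. By (∗), any other deletion leaves no core. Hence $w[U]=\mu+1-4\mu\le1$.

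*The mean.* For a fixed $r$-set, rule 1 contributes at least $\binom r4\beta(1-4r/p)\lambda_0$ to the expected weight.

The loss from rule 2 is at most the number of triples $(K,v,z)$ in which $K\subseteq e$ is a core, $v\in K$, $z\in e\setminus K$ and $h(v)=h(z)$. The expected number of these is at most $\binom r4\beta\cdot4r/p$.

The expected weight is therefore at least
$$\binom r4\beta\Big(\lambda_0-\frac{8r}p\Big)\ge\binom r4\frac{\lambda_0}{4p^5}\ge c\,r^{-1-5/k}.\qquad∎$$

## 4. Nonnegative cubics: proof of Theorem 4

We first bound the cubic part of $P$ by a constant plus a positive semidefinite quadratic form of bounded trace. We then split $\tau$ into logarithmically many spectral pieces and test this bound on a random triple of vectors suited to each piece.

We may assume $\mathbb EP=1$. Write $P=1+P_1+P_2+P_3$ in homogeneous parts. Since $P$ is multilinear, it is nonnegative on all of $[-1,1]^n$. From $P(x)\ge0$ and $P(-x)\ge0$ we get
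$$|P_1(x)+P_3(x)|\le1+P_2(x).$$
In particular $P_2\ge-1$. Applying the same inequality to $x/2$ and doubling gives $|P_1+P_3/4|\le2+P_2/2$. The triangle inequality now yields
$$|P_3(x)|\le4+2P_2(x)\qquad(x\in[-1,1]^n).\tag{3}$$

### Step 1: the quadratic part has bounded trace norm

Write $P_2(x)=x^{\mathsf T}Ax$, where $A$ is symmetric with zero diagonal. Let $B$ be obtained from $A$ by replacing each eigenvalue by its absolute value, and write $B(x)=x^{\mathsf T}Bx$. Then $P_2(x)\le B(x)$. We claim that
$$\operatorname{tr}B\le3\pi<10.\tag{4}$$

The argument is a variant of Krivine's rounding [7]. Let $N$ be the orthogonal projection onto the span of the eigenvectors of $A$ with negative eigenvalues. Since $\operatorname{tr}A=0$, we have $\operatorname{tr}(AN)=-\frac12\operatorname{tr}B$.

Each entrywise power of $N$ is a principal submatrix of a tensor power of $N$, so it has operator norm at most 1. Hence the matrix with entries $\sin(N_{ij}/3)$ has operator norm at most $\sinh(1/3)<2/3$. Replacing its diagonal entries by 1 increases each of them by at least $2/3$, so the resulting matrix is positive semidefinite.

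Let $\gamma$ be a centred Gaussian vector with this covariance matrix, and put $x_i=\operatorname{sgn}\gamma_i$. By Sheppard's formula, $\mathbb Ex_ix_j=\frac2{3\pi}N_{ij}$ for $i\neq j$. Therefore
$$-1\le\mathbb EP_2(x)=-\frac{\operatorname{tr}B}{3\pi},$$
which proves (4).

### Step 2: polarization

Let $T$ be the symmetric tensor with $T_{ijk}=\widehat P(\{i,j,k\})$ for distinct indices and $T_{ijk}=0$ otherwise. Write $T(x,y,z)=\sum T_{ijk}x_iy_jz_k$. For independent uniform signs $\epsilon_1,\epsilon_2,\epsilon_3$,
$$T(x,y,z)=27\,\mathbb E\Big[\epsilon_1\epsilon_2\epsilon_3\,P_3\Big(\frac{\epsilon_1x+\epsilon_2y+\epsilon_3z}3\Big)\Big].$$
So for $x,y,z\in[-1,1]^n$, inequality (3) gives
$$|T(x,y,z)|\le108+6\big(B(x)+B(y)+B(z)\big).$$

For arbitrary $x,y,z\in\mathbb R^n$, put
$$a=\max\big(1,\|x\|_\infty,\|y\|_\infty,\|z\|_\infty^{1/2}\big),\qquad Y=B(x)+B(y)+B(z).$$
Applying the last bound to $x/a$, $y/a$ and $z/a^2$ gives
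$$|T(x,y,z)|\le108a^4+6a^2Y.\tag{5}$$

### Step 3: spectral decomposition

Regard $\tau$ as the symmetric tensor with entries $\tau_{ijk}=\tau_{\{i,j,k\}}/\sqrt2$ for distinct indices, and 0 otherwise. It suffices to show that $|\langle T,\tau\rangle|=O(\log^2n)$.

Define
$$\Sigma_{kk'}=\sum_{i,j}\tau_{ijk}\tau_{ijk'}.$$
This matrix is positive semidefinite with diagonal entries at most 1, so its eigenvalues lie in $[0,n]$.

Put $R_0=I$. For $\ell\ge1$, let $R_\ell$ be the orthogonal projection onto the span of the eigenvectors of $\Sigma$ with eigenvalue at least $2^\ell$. Put $\Pi_\ell=R_\ell-R_{\ell+1}$. Since $2^\ell R_\ell\preceq\Sigma$ for $\ell\ge1$, we have for all $\ell\ge0$
$$(R_\ell)_{ii}\le2^{-\ell},\qquad\Pi_\ell\Sigma\Pi_\ell\preceq\Sigma,\qquad\Pi_\ell\Sigma\Pi_\ell\preceq2^{\ell+1}I.\tag{6}$$

Also $R_\ell=0$ when $2^\ell>n$. The identity operator on tensors is therefore the sum, over $0\le\ell\le\log_2n$, of
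$$R_\ell^{\otimes3}-R_{\ell+1}^{\otimes3}=\Pi_\ell\otimes R_\ell\otimes R_\ell+R_{\ell+1}\otimes\Pi_\ell\otimes R_\ell+R_{\ell+1}\otimes R_{\ell+1}\otimes\Pi_\ell .$$
Both $T$ and $\tau$ are symmetric. So $\langle T,\tau\rangle$ is a sum of three terms for each $\ell$, each of the form
$$\theta=\big\langle T,(R\otimes R'\otimes\Pi_\ell)\tau\big\rangle,\qquad R,R'\in\{R_\ell,R_{\ell+1}\}.$$

### Step 4: bounding one term

Put $\sigma=2^\ell$. Let $g,h$ be independent standard Gaussian vectors in $\mathbb R^n$, and define
$$u_k=\sum_{i,j}\tau_{ijk}g_ih_j,\qquad x=\sqrt\sigma\,Rg,\qquad y=\sqrt\sigma\,R'h,\qquad z=\Pi_\ell u.$$
Then $\mathbb E[g\otimes h\otimes u]=\tau$, so
$$\mathbb E\,T(x,y,z)=\sigma\theta .$$

Moreover $\mathbb Euu^{\mathsf T}=\Sigma$. By (6), every coordinate of $x$, $y$ and $z$ has second moment at most 1. The covariance matrices of $x$, $y$ and $z$ have operator norms at most $\sigma$, $\sigma$ and $2\sigma$ respectively. By (4), it follows that $\mathbb EY\le40\sigma$.

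The variable $Y$ is a sum of squares of polynomials of degree at most 2 in $(g,h)$. By (H) with $p=4$ and the triangle inequality,
$$\|Y\|_2\le9\,\mathbb EY\le360\sigma .$$

The coordinates of $x$ and $y$ have degree 1, and those of $z$ have degree 2. With $p=4+\log n$, (H) gives
$$\mathbb E\|x\|_\infty^4,\ \mathbb E\|y\|_\infty^4\le n^{4/p}p^2,\qquad\mathbb E\|z\|_\infty^2\le n^{2/p}p^2.$$
Hence $\mathbb Ea^4=O(\log^2n)$.

Take expectations in (5) and apply Cauchy–Schwarz:
$$\sigma|\theta|\le108\,\mathbb Ea^4+6(\mathbb Ea^4)^{1/2}\|Y\|_2=O(\log^2n+\sigma\log n).$$
Thus $|\theta|=O(2^{-\ell}\log^2n+\log n)$. Summing over $0\le\ell\le\log_2n$ proves the theorem. ∎

## 5. Large cliques: proof of Theorem 3

In this section all implicit constants depend only on $r$.

### 5.1 Lower bounds

Let $w$ be a weighting on $n\ge2m$ vertices with mean $\bar w$, such that $w[U]\le q$ for all $m$-sets $U$. Put
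$$g=\frac q{\binom mr}-w,\qquad D=q-\binom mr\bar w.$$
Since $w$ is integer-valued, $|g(e)|\ge\delta$ for every $e$. We have $g[U]\ge0$ when $|U|=m$, and hence, by averaging, whenever $|U|\ge m$. The mean of $g$ is $D/\binom mr\ge0$.

Choose distinct vertices $v_1,\dots,v_{2m}$ uniformly at random. For $x\in\{\pm1\}^m$ put
$$P(x)=g\big[\{v_i:i\le m,\ x_i=1\}\cup\{v_{m+1},\dots,v_{2m}\}\big].$$
The set in brackets always has at least $m$ elements, so $P\ge0$. For $i\le m$, the indicator that it contains $v_i$ is $(1+x_i)/2$. Thus $P$ has degree at most $r$, and
$$|\widehat P(S)|=2^{-r}\,\big|g(\{v_i:i\in S\})\big|\ge2^{-r}\delta\qquad(|S|=r).$$

Averaged over the choice of vertices, $\mathbb EP$ is at most $\binom{2m}rD/\binom mr=O(D)$. Fix a choice for which $\mathbb EP=O(D)$. Since $\|P\|_1=\mathbb EP$, Parseval's identity and (H) give
$$2^{-r}\delta\binom mr^{1/2}\le\|P\|_2\le e^r\,\mathbb EP=O(D).$$
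For $r=3$, inequality (2) gives in addition
$$\frac\delta8\binom m3=O(m\log^2m\cdot D).$$
Taking $w$ extremal and letting $n\to\infty$ proves both lower bounds. They apply in particular to nonnegative weightings.

### 5.2 Upper bound

The building blocks are weightings under which no $m$-set falls far below its expected weight.

**Lemma 5.** For every $s\ge1$ there is $C_s$ such that, for all complex numbers $z_1,\dots,z_m$ of modulus 1,
$$\sum_{S,S'}\ \prod_{i\in S}z_i\prod_{j\in S'}\bar z_j\ \ge\ -C_sm^s .$$
Here the sum is over ordered pairs of disjoint $s$-subsets of $\{1,\dots,m\}$.

*Proof.* The sum is real, because swapping $S$ and $S'$ conjugates each term. After multiplication by $s!^2$, it becomes a sum over $2s$-tuples of distinct indices. Inclusion–exclusion over coincidences of indices expresses this as a linear combination of terms indexed by the partitions of the $2s$ positions, with coefficients independent of $m$.

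Put $Z=\sum z_i$. In each term, a singleton block contributes a factor $Z$ or $\bar Z$, and a larger block contributes a factor of modulus at most $m$. The partition into singletons contributes $|Z|^{2s}$, with coefficient 1. Any other partition has $j\le2s-2$ singletons and at most $(2s-j)/2$ larger blocks.

With $\rho=|Z|/\sqrt m$, the total is therefore at least
$$m^s\Big(\rho^{2s}-C\sum_{j=0}^{2s-2}\rho^j\Big)$$
for some $C=C(s)$. The bracket is bounded below on $[0,\infty)$. ∎

Given an integer $b\ge1$, assign independent uniform labels in $\mathbb Z/b\mathbb Z$ to the vertices. For a $2s$-set $e$, let $u_b(e)$ be the number of ordered partitions of $e$ into two $s$-sets with equal label sums. Put $M=\binom{2s}s$. Then $0\le u_b(e)\le M$ and $\mathbb Eu_b(e)=M/b$.

Expand the condition of equal sums in the characters of $\mathbb Z/b\mathbb Z$, and apply Lemma 5 to each nontrivial character. For *every* labelling and every $m$-set $U$, this gives
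$$u_b[U]\ge\frac Mb\binom m{2s}-C_sm^s.\tag{7}$$

**Lemma 6.** Let $r\ge2$, $m\ge\max(r+1,16)$ and $\alpha\in\mathbb R$. On any $n\ge m$ vertices there is a weighting $w$ of the $r$-sets with mean at least $\alpha$, with all weights at least $\alpha-O(\log\log m)$, and with
$$w[U]\le\alpha\binom mr+O\big(m^{\lceil r/2\rceil}\log\log m\big)\qquad\text{whenever }|U|=m.$$

*Proof.* First let $r=2s$. Put $\xi=(\lceil\alpha\rceil-\alpha)/M$, so that $0\le\xi<1/2$.

Apply the greedy algorithm for Egyptian fractions to $\xi$. It replaces a positive remainder $x$ by $x-1/\lceil1/x\rceil$, which lies in $[0,x^2)$. After $J=O(\log\log m)$ steps we have integers $b_1,\dots,b_J$ with
$$0\le\xi-\sum_{j=1}^J\frac1{b_j}\le m^{-r}.$$

Let $w=\lceil\alpha\rceil-\sum_ju_{b_j}$. All its weights are at least $\alpha-MJ$, and its expected mean lies in $[\alpha,\alpha+Mm^{-r}]$. Fix labellings for which the mean is at least $\alpha$. By (7),
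$$w[U]\le\alpha\binom mr+M+JC_sm^s,$$
as required.

Now let $r=2s+1$. Take the weighting $w'$ just constructed for uniformity $2s$ and target $\alpha/r$, and put $w(e)=w'[e]$. The mean of $w$ is $r$ times that of $w'$, and $w[U]=(m-2s)\,w'[U]$. Since $\frac{m-2s}r\binom m{2s}=\binom mr$, all three conclusions follow. ∎

Apply Lemma 6 with
$$\alpha=\frac{q-C_1m^{\lceil r/2\rceil}\log\log m}{\binom mr},$$
where $C_1$ is a sufficiently large constant. Every $m$-set then has weight at most $q$, so $\pi_{\mathbb Z}(K_m^r,q+1)\ge\alpha$. If $q\ge C\binom mr\log\log m$ with $C$ large enough, all the weights are nonnegative. This completes the proof of Theorem 3. ∎

## 6. Two further applications

### 6.1 Positive discrepancy of unweighted 3-graphs

For a 3-graph $H$ with $n$ vertices and edge density $p$, define
$$\operatorname{disc}^+(H)=\max_{U\subseteq V(H)}\Big(e(U)-p\binom{|U|}3\Big).$$
A random 3-graph of average degree $d\ge1$ has $\operatorname{disc}^+=O(\sqrt d\,n)$ [2]. Räty and Tomon [10] proved a matching lower bound for all 3-graphs with $1\le d<n^{2/3}$. At constant density, the inequality of Bollobás and Scott [2] gives only $\Omega(n)$.

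For graphs, the bound $\sqrt d\,n$ fails at high density, as $K_{n/2,n/2}$ shows. For 3-graphs it survives up to a logarithmic factor.

**Corollary 7.** Every 3-graph $H$ with $n$ vertices, density $p$ and average degree $d\ge1$ satisfies
$$\operatorname{disc}^+(H)\ge c\,(1-p)\frac{\sqrt d\,n}{\log^2n},$$
where $c>0$ is absolute.

*Proof.* Let $X$ be the set of vertices of degree greater than $100d$. Then $|X|\le n/100$, so at most a proportion $3/100$ of all triples meet $X$.

Suppose first that at least half of the edges meet $X$. Form $U$ by adding each other vertex to $X$ independently with probability $1/2$. Then
$$\mathbb E\,e(U)\ge\frac3{16}e(H),\qquad p\,\mathbb E\binom{|U|}3\le\Big(\frac18+\frac3{100}\Big)e(H).$$
So $\operatorname{disc}^+(H)\ge e(H)/32=dn/96$, which suffices.

Otherwise, put $U_x=\{i:x_i=1\}$ and
$$P(x)=\operatorname{disc}^+(H)-e(U_x)+p\binom{|U_x|}3.$$
This is a nonnegative cubic with $\mathbb EP=\operatorname{disc}^+(H)$, and $\widehat P(S)=-(1-p)/8$ for every edge $S$. Apply Theorem 4 with $\tau_S=(100d)^{-1/2}$ on the edges that avoid $X$, and $\tau_S=0$ elsewhere. There are at least $dn/6$ such edges, and the bound follows. ∎

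### 6.2 The O'Donnell–Zhao conjecture

A distribution on $\{\pm1\}^n$ is *$(\varepsilon,r)$-wise uniform* if $|\mathbb E\prod_{i\in S}x_i|\le\varepsilon$ whenever $1\le|S|\le r$. It is *$r$-wise uniform* if this holds with $\varepsilon=0$.

O'Donnell and Zhao [9] proved that every $(\varepsilon,r)$-wise uniform distribution is within total variation distance $O(n^{r/2}\varepsilon)$ of an $r$-wise uniform one. They showed that this is sharp for even $r$, and conjectured the bound $O(n^{\lfloor r/2\rfloor}\varepsilon)$ in general.

**Theorem 8.**

(a) For $r=3$, the distance is always $O(\varepsilon\,n\log^2n)$.

(b) Let $r\ge5$ be odd. For infinitely many $n$ there are $\varepsilon>0$ and an $(\varepsilon,r)$-wise uniform distribution whose distance from every $r$-wise uniform distribution is at least
$$c_r\,\varepsilon\,\frac{n^{r/2-1/(r-1)}}{\log^rn}.$$
Hence the conjecture is false for every odd $r\ge5$.

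*Proof.* (a) We follow the mixing argument of [9]. Use (2) for $|S|=3$, and use (H) with Cauchy–Schwarz for $|S|\le2$. Together they show that every nonnegative cubic satisfies $\sum_S|\widehat P(S)|\le K\,\mathbb EP$, where $K=O(n\log^2n)$.

It follows that any numbers $(b_S)_{1\le|S|\le3}$ with $|b_S|\le1/K$ are the moments of some distribution. Otherwise a separating hyperplane would give a nonnegative cubic with $\mathbb EP+\sum b_S\widehat P(S)<0$.

Given an $(\varepsilon,3)$-wise uniform distribution $\mu$, choose $\nu$ whose moments of orders 1 to 3 are $-1/(K\varepsilon)$ times those of $\mu$. Then $(\mu+K\varepsilon\nu)/(1+K\varepsilon)$ is 3-wise uniform and lies within distance $K\varepsilon$ of $\mu$.

(b) Write $r=2s+1$, and split $n=rN$ variables into $r$ blocks of size $N$. Let $Q$ be an $s$-linear form on the first $s$ blocks, with all coefficients $\pm N^{-s/2}$ and with $|Q|\le2\sqrt{sN}$ on the cube. Random signs give such a form, by Hoeffding's inequality and a union bound. Let $Q'$ be a copy of $Q$ on the next $s$ blocks, and let $L$ be $N^{-1/2}$ times the sum of the last block. Put
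$$F=QQ'L,\qquad W=Q^2+Q'^2+L^{2s},\qquad\kappa=(4sN)^{1/(2s)}.$$
By the weighted AM–GM inequality,
$$|F|\le\kappa\,|QQ'|^{1-1/(2s)}|L|\le\kappa W.$$
So $P=W+F/\kappa$ is nonnegative and has degree $r$. By (H), $\|P\|_2=O_r(1)$.

The polynomial $F$ is homogeneous of degree $r$, its nonzero coefficients are $\pm N^{-r/2}$, and $\|F\|_2=1$. Since $W$ has lower degree, $\mathbb E[FP]=1/\kappa$.

Put $\eta=(\log n)^{-r}$, and define
$$\varphi=1+\eta F\,\mathbf 1_{\{|F|\le1/\eta\}},\qquad f=\min(P,1/\eta).$$
As $F$ is odd, $\varphi$ is a probability density with respect to the uniform measure. By (H) with $p=\log n$,
$$\|\varphi-(1+\eta F)\|_2\le n^{-\omega(1)},\qquad\|f-P\|_2\le n^{-\omega(1)}.$$
So for large $n$, the distribution $\varphi$ is $(\varepsilon,r)$-wise uniform with $\varepsilon=2\eta N^{-r/2}$, and
$$\mathbb E[\varphi f]\ge\mathbb EP+\frac\eta{2\kappa}.$$

Under any $r$-wise uniform distribution, the mean of $f$ is at most the mean of $P$, which equals $\mathbb EP$. Since $0\le f\le1/\eta$, the distance from $\varphi$ to such a distribution is at least $\eta^2/(2\kappa)$. This equals $\varepsilon\,\eta N^{r/2}/(4\kappa)$, which gives the claimed bound. ∎

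## 7. What remains open

Theorem 1 and the upper bound in [6] give
$$1.2915<\pi_{\mathbb N}(K_4^3,7)\le1.3014595,$$
and we do not determine the exact value.

We do not settle the residues $4k+2$ and $4k+4$ for the tetrahedron. In particular, the question whether $\pi_{\mathbb N}(K_4^3,6)=1$ remains open. By (1) and Theorem 2, three is now the only uniformity in which it is unknown whether one spare unit per simplex can increase the density.

For odd $r\ge5$, the bounds in Theorem 3 differ by a factor of about $\sqrt m$. The polynomial $P$ in the proof of Theorem 8(b) shows that the direct analogue of (2) is false in these degrees.
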